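\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{fact}[defi]{Fact}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{kor}[defi]{Corollary}
\newtheorem{opqn}[defi]{Open Question}

\def\IN{\mathbb{N}}
\def\ut{{\upharpoonright}}
\def\leS{\leq_{\mathrm{S}}}
\def\nleS{\nleq_{\mathrm{S}}}
\def\leT{\leq_{\mathrm{T}}}

\begin{document}

\title[Non-speedable numbers]{Degrees, complexity, and randomness of non-speedable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left-computable number $x$ is \emph{speedable} if some computable increasing sequence of rationals with limit $x$ covers, in infinitely many steps, a fixed positive fraction of the remaining distance. Hölzl and Janicki constructed a non-speedable number that is not Martin-Löf random. We show that such numbers occur above every non-random left-computable number $x$ in the Solovay degrees, and arbitrarily close to~$x$: they can avoid any upper cone that $x$ avoids, lie below any high c.e.\ degree that computes~$x$, and exceed the initial segment complexity of $x$ by at most $h(n)\log n$, for any computable $h$ tending to infinity. Matching lower bounds then give two characterizations. The Turing degrees of non-speedable numbers are exactly the high c.e.\ degrees, and a computable function $g$ bounds the initial segment complexity of some non-speedable number exactly if $g(n)/\log n$ tends to infinity. We also construct a non-speedable number that is computably random but not Martin-Löf random. This answers a question of Hölzl and Janicki and a question of Hölzl, Janicki, Merkle, and Stephan.
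\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-approximation} of a real number $x$ is a computable increasing sequence of rational numbers with limit $x$, and $x$ is \emph{left-computable} if it has one. Every step of a left-approximation covers some fraction of the distance that is still missing. This article is about the numbers for which these fractions tend to zero, whichever left-approximation is used.

\begin{defi}[Merkle, Titov~\cite{MT}]
A left-computable number $x$ is \emph{speedable} if it has a left-approximation $(x_n)_n$ with
\[\limsup_{n\to\infty}\frac{x_{n+1}-x_n}{x-x_n}>0.\]
A \emph{non-speedable} number is a left-computable number that is not speedable.
\end{defi}

Merkle and Titov proved that left-computable Martin-Löf random numbers are non-speedable, a fact that is also implicit in work of Barmpalias and Lewis-Pye~\cite{BLP}. In the other direction, they proved that a left-computable number is speedable if it is not high, or if its binary expansion is a c.e.\ set. They asked whether all non-speedable numbers are Martin-Löf random. Hölzl and Janicki~\cite{HoJ} refuted this by an infinite injury construction of a non-speedable number with the following property.

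\begin{defi}[Hertling, Janicki~\cite{HJ1}]
A left-computable number is \emph{nearly computable} if for each of its left-approximations $(x_n)_n$ the sequence $(x_{n+1}-x_n)_n$ converges to $0$ with a computable modulus of convergence.
\end{defi}

Recently, Hertling and Janicki~\cite{HJ2} derived this example from a general method for building nearly computable numbers. Examples of this kind are very far from random. A left-computable and nearly computable number is computable or weakly $1$-generic~\cite[Section~8]{HJ1}, and so it is not even Schnorr random. Two questions have been raised about what else is possible. Hölzl and Janicki~\cite{HoJ} asked whether every non-speedable number is Martin-Löf random or nearly computable. Hölzl, Janicki, Merkle, and Stephan~\cite[Figure~1]{HJMS} asked whether a non-speedable number can be Schnorr random without being Martin-Löf random.

In this article we answer both questions, and we determine which upper bounds on a left-computable number force it to be speedable. Our first main result, Theorem~\ref{thm:main}, turns an arbitrary non-random left-computable number~$x$ into a non-speedable number above it that stays close to $x$ in Solovay degree, Turing degree, and Kolmogorov complexity at the same time. Together with a lower bound, Theorem~\ref{thm:lower}, it has the following consequences.
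\begin{itemize}
\item Every left-computable Solovay degree is the greatest lower bound of the non-speedable degrees above it. In particular, the non-speedable non-random numbers are cofinal among the non-random left-computable numbers.
\item A Turing degree contains a non-speedable number if and only if it is c.e.\ and high.
\item For computable $g$, there is a non-speedable $y$ with $K(y\ut n)\le g(n)+O(1)$ if and only if $g(n)/\log n$ tends to infinity.
\end{itemize}
In the last two statements the number can be taken not to be Martin-Löf random. Our final result, Theorem~\ref{thm:cr}, provides a non-speedable number that is computably random but not Martin-Löf random.

After the preliminaries in the second section, we prove Theorem~\ref{thm:main} in the third section and its optimality in the fourth. The fifth section treats computable randomness; it can be read directly after the second.

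\section{Preliminaries}

We refer to Downey and Hirschfeldt~\cite{DH} for background. Logarithms are to base~$2$, and ``almost all'' means ``all but finitely many''. We write $x\ut n$ for the first $n$ bits of the fractional part of $x$, and $K$ for prefix-free Kolmogorov complexity. A standard enumeration $(\varphi_e)_e$ of the partial computable functions is fixed. By a theorem of Martin~\cite{Mar}, a c.e.\ set is high if and only if it computes a \emph{dominant} function, that is, one that exceeds each computable function at almost all arguments.

For left-computable $x$ and $y$, we say that $x$ is \emph{Solovay reducible} to $y$, written $x\leS y$, if $cy-x$ is left-computable for some positive integer $c$. This is equivalent to the usual definition~\cite{DHN}. We use the following standard properties; see~\cite{KS} and~\cite[Chapter~9]{DH}.

\begin{fact}\label{fact:solovay}
The relation $\leS$ is a preorder on the left-computable numbers. Its greatest elements are exactly the Martin-Löf random ones, such as Chaitin's~$\Omega$. If $x\leS y$, then $x\leT y$ and $K(x\ut n)\le K(y\ut n)+O(1)$.
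\end{fact}

Merkle and Titov~\cite{MT} showed that speedability depends neither on the approximation nor on the constant. We need this in the following form, and include a proof.

\begin{lem}\label{lem:crit}
Let $(y_t)_t$ be a left-approximation of $y$ and let $r(t):=y-y_t$. The following statements are equivalent:
\begin{enumerate}
\item $y$ is non-speedable.
\item For every computable $f\colon\IN\to\IN$ we have $\liminf_t r(f(t))/r(t)\ge1$.
\item There is a $\rho\in(0,1)$ such that for every computable $f\colon\IN\to\IN$ we have $r(f(t))\ge\rho\, r(t)$ for almost all $t$.
\end{enumerate}
\end{lem}
\begin{proof}
``$(1)\Rightarrow(2)$'': We may assume that $f$ is increasing with $f(t)>t$. Let $t_0:=0$ and $t_{n+1}:=f(t_n)$. As $(y_{t_n})_n$ is a left-approximation, $r(t_{n+1})/r(t_n)$ tends to~$1$. For $t_n\le t<t_{n+1}$ we have $r(f(t))/r(t)\ge r(t_{n+2})/r(t_n)$.

``$(2)\Rightarrow(3)$'' is clear.

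``$(3)\Rightarrow(1)$'': Suppose that $(q_n)_n$ is a left-approximation of $y$ such that $\theta:=\limsup_n (q_{n+1}-q_n)/(y-q_n)$ is positive. Choose a rational $\theta'>\theta$ with $\theta/\theta'>1-\rho$, and let $q'_n:=q_n+(q_{n+1}-q_n)/\theta'$. Then $q'_n<y$ for all $n$ from some $n_0$ on, and $y-q'_n<\rho(y-q_n)$ for infinitely many $n$. Let $f(t)$ be the least $s$ such that $y_s\ge q'_n$ for all of the finitely many $n\ge n_0$ with $q_n\le y_{t+1}$. This $f$ is computable. If $n$ is large with $y-q'_n<\rho(y-q_n)$, and $t$ is maximal with $y_t<q_n$, then
\[r(f(t))\le y-q'_n<\rho(y-q_n)<\rho\,r(t).\]
Since $t$ tends to infinity with $n$, this contradicts~(3).
\end{proof}

The \emph{modulus} of $(y_t)_t$ is the function $m(k):=\min\{t\colon y-y_t\le2^{-k}\}$.

\begin{lem}\label{lem:modulus}
Let $m$ be the modulus of a left-approximation of a non-speedable number~$y$. For every computable $f$ we have $f(m(k))<m(k+1)$ for almost all~$k$. Moreover, $m$ is dominant, and $y$ is irrational and high.
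\end{lem}
\begin{proof}
Clearly $m$ tends to infinity, and $r(m(k)-1)>2^{-k}$ whenever $m(k)>0$. Lemma~\ref{lem:crit}~(2), applied to $t\mapsto f(t+1)$, gives $r(f(m(k)))>2^{-k-1}$ for almost all~$k$. This is the first claim. With $f(t)=t$ it yields a $c$ such that $m(k)+c>k$ for all~$k$. For a non-decreasing computable $g$ it then yields $m(k+1)>g(m(k)+c)\ge g(k+1)$ for almost all $k$. So $m$ is dominant. In particular $m$ is not computable, so $y$ is irrational and computes $m$.
\end{proof}

\section{Non-speedable upper bounds}

This section contains our first main result.

\begin{theorem}\label{thm:main}
Let $x$ and $z$ be left-computable numbers with $z\nleS x$, let $A$ be a high c.e.\ set with $x\leT A$, and let $h\colon\IN\to\IN$ be computable with $\lim_n h(n)=\infty$. Then there is a non-speedable number $y$ such that
\begin{enumerate}
\item $x\leS y$ and $z\nleS y$,
\item $y\leT A$,
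\item $K(y\ut n)\le K(x\ut n)+h(n)\log n+O(1)$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:crit}, every increase of $y$ has to be followed by a comparable increase after any prescribed computable delay. For this we use strategies $j\in\IN$, each of which owns a clock and an account. Whenever $x$ increases, or a strategy $i>j$ adds something to $y$, strategy $j$ credits the same amount to its account. At each tick of its clock it adds half of its balance to $y$.

Paying out a jump in installments is an idea of Downey and LaForte~\cite{DL}, used also by Hölzl and Janicki~\cite{HoJ}. In their constructions the jump itself is held back. Here only a copy is held back, so a clock that stops blocks nobody and no tree of strategies is needed. The price is that each strategy with an infinite clock doubles the amounts it sees. We can afford this because $x$ is not random: a Martin-Löf test lets a strategy ignore all but a tiny part of $x$ while missing only finitely many stages.

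We first provide the clocks. This is the only place where highness is used, by the method of Jockusch~\cite{Joc} for listing the computable functions.

\begin{lem}\label{lem:clocks}
For every high c.e.\ set $A$ there are uniformly computable sets $C_j\subseteq\IN$, $j\in\IN$, with the following properties:
\begin{enumerate}
\item Given $j$ and $s$, the oracle $A$ decides whether $C_j$ has an element above $s$.
\item For every computable $f$ there is a $j\geq 1$ such that $C_j$ is infinite and the following holds for any two consecutive elements $s<s'$ of $C_j$. We have $f(s)\le s'$, and $(s,s']$ can be cut into $j$ consecutive intervals, each of which contains at least $j+6$ elements of every infinite $C_i$ with $i<j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gamma^A$ be dominant. Let $g(n)[t]$ be the largest output of $\Gamma^{A[s]}(n)[s]$ for $s\le t$, or $0$ if there is none. Then $g(n):=\lim_t g(n)[t]$ is dominant, and $g\leT A$ because $A$ is c.e. For $k=\langle e,i\rangle$, let $\tau_k(n)$ be the least $t>n$ such that, for every $n'\le n$, the computation of $\varphi_e(n')$ halts within $\min\{t,g(n')[t]+i\}$ steps with output at most $t$. The relation ``$\tau_k(n)\le t$'' is decidable. The domain of $\tau_k$ is an initial segment of $\IN$ which $A$ decides uniformly, and $\tau_k$ is non-decreasing on it. If $\varphi_e$ is total, then $g$ dominates its running time, so for large $i$ the function $\tau_{\langle e,i\rangle}$ is total and bounds $\varphi_e$.

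Let $F_j$ be the finite set with $j=\sum_{k\in F_j}2^k$, and let
\[T_j(n):=\max\bigl(\{n+1\}\cup\{\tau_k(n)\colon k\in F_j\}\bigr),\]
which is defined if all these $\tau_k(n)$ are. Put $\kappa_0:=1$ and $\kappa_j:=j(j+6)\kappa_{j-1}$. Let $C_j$ consist of $0$ and its successive images under the $\kappa_j$-fold iterate $T_j^{\kappa_j}$, as far as they are defined. These sets are uniformly computable and satisfy~(1). Note that $C_j$ is infinite if and only if $\tau_k$ is total for all $k\in F_j$.

Given $f$, choose a total $\tau_k\ge f$, and let $j$ satisfy $F_j=\{k'\le k\colon\tau_{k'}\text{ is total}\}$. Then $C_j$ is infinite and $T_j\ge f$. If $i<j$ and $C_i$ is infinite, then $F_i\subseteq F_j$, hence $T_i\le T_j$. So, for every $u$, the successor in $C_i$ of $\max(C_i\cap[0,u])$ lies in $(u,T_j^{\kappa_{j-1}}(u)]$. For consecutive elements $s<s'$ of $C_j$, the interval $(s,s']$ consists of $j(j+6)$ consecutive intervals of this form. This proves~(2).
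\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix sets $C_j$ as in Lemma~\ref{lem:clocks} and a left-approximation $(x_t)_t$ of $x$. Write $a_t:=x_t-x_{t-1}$ for $t\ge1$. Since $z\nleS x$, some Martin-Löf test $(U_k)_k$ covers $x$. Let $S_k$ be the set of all $t\ge1$ such that $[x_{t-1},x_t]$ lies in one of the open intervals enumerated into $U_k$ within $t$ steps. The sets $S_k$ are uniformly computable and cofinite, and
\begin{equation}\label{eq:test}
\sum_{t\in S_k}a_t\le2^{-k}.
\end{equation}

The left-computable numbers $v$ with $z\leS v$ are the numbers $(z+w)/c$ with $w$ left-computable and $c$ a positive integer. We can therefore list them as $(v_e)_e$, with uniformly computable rational approximations $v_e[t]\to v_e$. Finally, let $H(t):=\min\{t,\lfloor h(t)/5\rfloor\}$.

Each strategy $j$ has a \emph{balance} $b_j[t]$. To \emph{initialize} it at stage $t$ means to set $b_j[t]:=0$, and $d_j[t]$ denotes the last stage up to $t$ at which this was done. At stage~$0$ we set $y_0:=x_0$ and $\ell(0):=0$ and initialize all strategies. Stage $t\ge1$ consists of three steps.
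\begin{enumerate}
\item \emph{Payments:} Let $p_j[t]:=b_j[t-1]/2$ if $t\in C_j$, and $p_j[t]:=0$ otherwise. Set
\[y_t:=y_{t-1}+a_t+\sum_j p_j[t].\]
\item \emph{Initialization:} Call $e<t$ \emph{threatened} at stage $t$ if $|y_t-v_e[t]|<2^{-n}$, where $n$ is the number of earlier stages at which $e$ was threatened. Let $\ell(t)$ be the minimum of $H(t)$ and all threatened $e$. Initialize all $j\ge\ell(t)$.
\item \emph{Credits:} Let $a_j[t]:=a_t$ if $t\in S_{2(j+d_j[t-1])}$, and $a_j[t]:=0$ otherwise. For $j<\ell(t)$ set
\[b_j[t]:=b_j[t-1]-p_j[t]+a_j[t]+\sum_{i>j}p_i[t].\]
\end{enumerate}
As $b_j[t]=0$ for $j\ge t$, all sums are finite and $(y_t)_t$ is computable and increasing. For all $j$ and $t\geq1$, whether or not $j$ is initialized,
\begin{equation}\label{eq:balance}
0\le b_j[t]\le b_j[t-1]-p_j[t]+a_j[t]+\sum_{i>j}p_i[t].
\end{equation}

\medskip

For the verification, write
\[P_j(s):=\sum_{t>s}p_j[t]\qquad\text{and}\qquad R_j(s):=x-x_s+\sum_{i\ge j}P_i(s).\]

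\begin{lem}\label{lem:small}
If $j$ is initialized at stage $s$, then $\sum_{i\ge j}P_i(s)\le4^{1-j-s}$. Moreover, all balances are at most $3$ at all stages.
\end{lem}
\begin{proof}
Every $i\ge j$ is initialized at stage $s$ as well. So by~\eqref{eq:test},
\[\sum_{t>s}a_i[t]\le\sum_{d\ge s}4^{-i-d}\le2\cdot4^{-i-s}.\]
Fix $u>s$ and let $Q_i$ be the total payment of all strategies $i'\ge i$ at the stages in $(s,u]$. Summing~\eqref{eq:balance} over these stages gives $Q_i-Q_{i+1}\le2\cdot4^{-i-s}+Q_{i+1}$ for $i\ge j$. As $Q_i=0$ for large $i$, we obtain
\[Q_j\le\sum_{i\ge j}2^{i-j}\cdot2\cdot4^{-i-s}=4^{1-j-s}.\]
Now let $u$ tend to infinity. The case $s=0$ and~\eqref{eq:balance} also give $b_j[t]\le2\cdot4^{-j}+4^{-j}$.
\end{proof}

Taking $j=s=0$, we see that $(y_t)_t$ converges to some $y$ and that $y-x=\sum_iP_i(0)$ is left-computable. Hence $x\leS y$. Each $R_j$ is positive and decreases to $0$, and we have $R_0(s)=y-y_s$ and $R_j=R_{j+1}+P_j$. Note also that
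\begin{equation}\label{eq:inflow}
a_j[t]+\sum_{i>j}p_i[t]\le R_{j+1}(t-1)-R_{j+1}(t),
\end{equation}
with equality if $a_j[t]=a_t$. The next two lemmas compare $R_j$ with $R_{j+1}$.

\begin{lem}\label{lem:drain}
If $(s,s']$ contains at least $k$ elements of $C_j$, then
\[R_j(s')\le2R_{j+1}(s)+2^{-k}b_j[s].\]
\end{lem}
\begin{proof}
By~\eqref{eq:balance} and~\eqref{eq:inflow} we have $P_j(s')\le b_j[s']+R_{j+1}(s')$. As the previous balance is halved at each stage in $C_j$, they also give $b_j[s']\le2^{-k}b_j[s]+R_{j+1}(s)-R_{j+1}(s')$. Thus $P_j(s')\le2^{-k}b_j[s]+R_{j+1}(s)$. Add $R_{j+1}(s')\le R_{j+1}(s)$.
\end{proof}

Let $I:=\{i\colon C_i\text{ is infinite}\}$ and $w_j:=2^{|I\cap[0,j)|}$.

\begin{lem}\label{lem:stable}
If $j$ is initialized only finitely often, then for almost all $s$,
\begin{equation}\label{eq:exact}
b_j[s]=b_j[s-1]-p_j[s]+R_{j+1}(s-1)-R_{j+1}(s),
\end{equation}
and $R_j(s)$ equals $2R_{j+1}(s)+b_j[s]$ if $j\in I$, and $R_{j+1}(s)$ if $j\notin I$. Consequently, if every $i<j$ is initialized only finitely often, then for almost all $s$,
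\begin{equation}\label{eq:linear}
y-y_s=w_jR_j(s)+\sum_{i\in I,\;i<j}w_i\,b_i[s].
\end{equation}
\end{lem}
\begin{proof}
Eventually $d_j$ is constant, and since the sets $S_k$ are cofinite, eventually $a_j[s]=a_s$. This gives~\eqref{eq:exact}. If $j\notin I$, then $P_j(s)=0$ for large $s$. If $j\in I$, then $b_j[t-1]=2p_j[t]$ tends to $0$ along $t\in C_j$. Summing~\eqref{eq:exact} over the stages in $(s,t-1]$ and passing to this limit yields $P_j(s)=b_j[s]+R_{j+1}(s)$ for large $s$. Equation~\eqref{eq:linear} follows by induction on $j$.
\end{proof}

\begin{prop}\label{prop:cone}
Every strategy is initialized only finitely often, and $z\nleS y$.
\end{prop}
\begin{proof}
Since $|y_t-v_e[t]|$ converges to $|y-v_e|$, a number $e$ is threatened infinitely often if and only if $y=v_e$.

Suppose that $j:=\liminf_t\ell(t)$ is finite. As $H$ tends to infinity, $j$ is threatened infinitely often, so $z\leS v_j=y$. On the other hand, $j$ is initialized at an infinite computable set of stages, so $\sum_{i\ge j}P_i(0)$ is computable by Lemma~\ref{lem:small}. Hence $R_j(s)-x$ is computable for each $s$. Every $i<j$ is initialized only finitely often, so~\eqref{eq:linear} shows that $y-w_jx$ is computable. Thus $z\leS y\leS x$, a contradiction.

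Therefore $\ell(t)$ tends to infinity. Then no $e$ is threatened infinitely often, and $y$ differs from all $v_e$.
\end{proof}

\begin{prop}
The number $y$ is non-speedable.
\end{prop}
\begin{proof}
We verify Lemma~\ref{lem:crit}~(3) with $\rho=2^{-10}$. Let $f$ be computable and, without loss of generality, non-decreasing. Choose $j$ as in Lemma~\ref{lem:clocks}~(2), let $t_0<t_1<\cdots$ be the elements of $C_j$, and put $r_n:=y-y_{t_n}$. Throughout, $n$ is so large that the equations of Lemma~\ref{lem:stable} hold for all strategies up to $j$ from stage $t_n$ on.

Strategy $j$ pays only once in $(t_n,t_{n+1}]$, so~\eqref{eq:exact} gives
\[b_j[t_{n+1}]\ge\tfrac12\bigl(b_j[t_n]+R_{j+1}(t_n)-R_{j+1}(t_{n+1})\bigr).\]
Using $R_j(s)=2R_{j+1}(s)+b_j[s]$ twice, we obtain
\begin{equation}\label{eq:quarter}
R_j(t_{n+1})\ge\tfrac12\bigl(b_j[t_n]+R_{j+1}(t_n)\bigr)\ge\tfrac14R_j(t_n).
\end{equation}

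It remains to account for the strategies $i<j$. Choose stages $t_n=s_j<s_{j-1}<\dots<s_0=t_{n+1}$ such that $(s_{i+1},s_i]$ contains at least $j+6$ elements of $C_i$ whenever $i<j$ and $i\in I$. For these $i$, equation~\eqref{eq:linear} gives $w_ib_i[s_{i+1}]\le r_n$, and so Lemma~\ref{lem:drain} gives
\[w_iR_i(s_i)\le w_{i+1}R_{i+1}(s_{i+1})+2^{-j-6}r_n.\]
The same holds for the other $i<j$, because then $w_i=w_{i+1}$ and $R_i(s_i)=R_{i+1}(s_i)$. We chain these $j$ inequalities and then apply~\eqref{eq:quarter} and~\eqref{eq:linear}:
\[r_{n+1}\le w_jR_j(t_n)+\frac{r_n}{64}\le16\,w_jR_j(t_{n+2})+\frac{r_n}{64}\le16\,r_{n+2}+\frac{r_n}{64}.\]
Hence $r_n\le32r_{n+1}$ implies $r_{n+1}\le32r_{n+2}$. By~\eqref{eq:quarter} and~\eqref{eq:linear}, the sequence $(4^nr_n)_n$ is bounded away from $0$, so $r_n\le32r_{n+1}$ holds for arbitrarily large $n$. It therefore holds for almost all $n$.

Finally, if $t_n\le t<t_{n+1}$, then $f(t)\le f(t_{n+1})\le t_{n+2}$. For large $t$ this gives $y-y_{f(t)}\ge r_{n+2}\ge2^{-10}r_n\ge2^{-10}(y-y_t)$.
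\end{proof}

The two remaining claims come from one procedure for approximating $y$.

\begin{prop}
We have $y\leT A$ and $K(y\ut n)\le K(x\ut n)+h(n)\log n+O(1)$.
\end{prop}
\begin{proof}
Let $n\ge2$ and $\ell:=\ell(n)\le n$. Let $s_\ell\ge n$ be any stage with $x-x_{s_\ell}\le2^{1-n-\ell}$. Strategy $\ell$ is initialized at stage $n$, so $R_\ell(s_\ell)\le4\cdot2^{-n-\ell}$ by Lemma~\ref{lem:small}. For $j=\ell-1,\dots,0$ in turn, let
\[k_j:=\min\bigl\{2n,\ |\{t\in C_j\colon t>s_{j+1}\}|\bigr\},\]
and let $s_j$ be the $k_j$-th element of $C_j$ above $s_{j+1}$, or $s_j:=s_{j+1}$ if $k_j=0$. Then
\[R_j(s_j)\le2R_{j+1}(s_{j+1})+3\cdot2^{-2n}.\]
Indeed, for $k_j=2n$ this follows from Lemmas~\ref{lem:drain} and~\ref{lem:small}, and for $k_j<2n$ we have $P_j(s_j)=0$. Altogether,
\[y-y_{s_0}=R_0(s_0)\le4\cdot2^{-n}+3\cdot2^{\ell-2n}\le7\cdot2^{-n}.\]

The oracle $A$ finds a suitable $s_\ell$ because $x\leT A$, and it finds the numbers $k_j$ by Lemma~\ref{lem:clocks}~(1). Thus $y\leT A$.

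Without an oracle, $x\ut n$ determines $n$ and $\ell$. Given the next $\ell$ bits of $x$, we find a suitable $s_\ell$ by waiting for $x_s$ to exceed $2^{-n-\ell}(\lfloor2^{n+\ell}x\rfloor-1)$. Given the numbers $k_j$, we then compute $s_0$, and three more bits determine $y\ut n$. The length of this extra information can be computed from $n$, and it is
\[\ell\bigl(1+\lceil\log(2n+1)\rceil\bigr)+3\le5\ell\log n+3\le h(n)\log n+3.\qedhere\]
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.
\end{proof}

Recall that the effective Hausdorff and packing dimensions of $x$ are the lower and the upper limit of $K(x\ut n)/n$.

\begin{kor}\label{kor:cofinal}
Let $x$ be left-computable.
\begin{enumerate}
\item The Solovay degree of $x$ is the greatest lower bound of the non-speedable Solovay degrees above it.
\item If $x$ is not Martin-Löf random, then $x\leS y$ for some non-speedable $y$ that is not Martin-Löf random and has the same effective Hausdorff and packing dimensions as $x$.
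\end{enumerate}
\end{kor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $A=\emptyset'$ and $h(n)=\lfloor\log(n+1)\rfloor$. For~(1), let $z$ be any left-computable number with $z\nleS x$. For~(2), let $z=\Omega$ and use Fact~\ref{fact:solovay}.
\end{proof}

Thus, if a class of left-computable numbers is closed downward under $\leS$ and contains all non-speedable numbers that are not Martin-Löf random, then it contains all left-computable numbers that are not Martin-Löf random.

\section{Optimality}

We now show that the hypotheses on $A$ and $h$ in Theorem~\ref{thm:main} cannot be weakened. For $A$ this is the result of Merkle and Titov recalled in Lemma~\ref{lem:modulus}, of which we obtain the converse.

\begin{kor}
The following statements are equivalent for a Turing degree $\mathbf a$:
\begin{enumerate}
\item $\mathbf a$ is c.e.\ and high.
\item $\mathbf a$ contains a non-speedable number.
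\item $\mathbf a$ contains a non-speedable number that is not Martin-Löf random.
\end{enumerate}
\end{kor}
\begin{proof}
Left-computable numbers have c.e.\ degree, so~(2) implies~(1) by Lemma~\ref{lem:modulus}. Clearly (3) implies~(2). Given~(1), let $A\in\mathbf a$ be c.e.\ and let $x:=\sum_{n\in A}2^{-n-1}$, which is not Martin-Löf random. Theorem~\ref{thm:main} with $z=\Omega$ yields a non-speedable $y$ that is not Martin-Löf random and satisfies $A\leT x\leT y\leT A$.
\end{proof}

For $h$ we need a new lower bound, our second main result.

\begin{theorem}\label{thm:lower}
Let $y$ be non-speedable, and let $g\colon\IN\to\IN$ be computable with $K(y\ut n)\le g(n)+O(1)$. Then $g(n)/\log n$ tends to infinity.
\end{theorem}

The idea is to count how often the first $n$ bits of an approximation change. If a certain number of changes is guaranteed, then waiting for them is a computable delay. By Lemma~\ref{lem:modulus} they then occur anew at every second scale, which multiplies the guaranteed number by a factor of order $n$. This argument can be repeated any fixed number of times.

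\begin{proof}
We absorb the constant into $g$. Since $y$ is irrational and the relation $K(\sigma)\le g(n)$ is c.e., we can thin out a left-approximation of $y$ to a left-approximation $(y_t)_t$ with $\lfloor y_t\rfloor=\lfloor y\rfloor$ and $K(y_t\ut n)\le g(n)$ for all $n\le t$. Let $m$ be its modulus. For $s\in\IN$ and $u\in\IN\cup\{\infty\}$ put
\[D_n(s,u):=|\{t\colon s\le t<u\text{ and }\lfloor2^ny_t\rfloor<\lfloor2^ny_{t+1}\rfloor\}|.\]
Fewer than $2^{g(n)+1}$ strings have complexity at most $g(n)$, so $D_n(n,\infty)<2^{g(n)+1}$.

We claim that for every $j$ there is a $k_j$ such that
\begin{equation}\label{eq:count}
D_n(s,\infty)\ge\binom{\lfloor(n-k)/2\rfloor}{j}\quad\text{whenever }k_j\le k\le n\le2k\text{ and }y-y_s>2^{-k}.
\end{equation}
For $j=0$ this is clear with $k_0=0$. Assume it for $j$. Let $f(t)$ be the least $u$ such that $D_n(s,u)\ge\binom{\lfloor(n-k)/2\rfloor}{j}$ for all $s,k,n\le t$ with $k_j\le k\le n\le2k$ and $y_t-y_s>2^{-k}$. By the induction hypothesis, $f$ is total and computable. By Lemma~\ref{lem:modulus} we can choose $k_{j+1}\ge k_j$ such that $m(k)>2k$ and $f(m(k))<m(k+1)$ for all $k\ge k_{j+1}$.

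Let $k_{j+1}\le k\le n\le2k$ and $y-y_s>2^{-k}$. Put $q:=\lfloor(n-k)/2\rfloor$ and $s_i:=m(k+2i)-1$, so that $s\le s_0\le s_1\le\cdots$. For $i<q$, let $k':=k+2i+1$ and $t:=m(k')$. Then $k'\le n\le2k'$ and $s_i,n\le t$, and
\[y_t-y_{s_i}>2^{-k-2i}-2^{-k'}=2^{-k'}.\]
As $f(t)\le s_{i+1}$ and $\lfloor(n-k')/2\rfloor\ge q-i-1$, we get $D_n(s_i,s_{i+1})\ge\binom{q-i-1}{j}$. Therefore
\[D_n(s,\infty)\ge\sum_{i<q}\binom{q-i-1}{j}=\binom{q}{j+1},\]
which completes the induction.

Now fix $j$, let $n$ be large, and let $k:=\lceil n/2\rceil$. Then $m(k)>n$, so~\eqref{eq:count} applies with $s=n$ and gives $2^{g(n)+1}>\binom{\lfloor n/4\rfloor}{j}$. Hence $\liminf_n g(n)/\log n\ge j$.
\end{proof}

In particular, every left-computable $y$ with $K(y\ut n)=O(\log n)$ is speedable. This extends the result of Merkle and Titov on binary expansions of c.e.\ sets.

\begin{kor}
The following statements are equivalent for a computable function $g\colon\IN\to\IN$:
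\begin{enumerate}
\item $g(n)/\log n$ tends to infinity.
\item Some non-speedable $y$ satisfies $K(y\ut n)\le g(n)+O(1)$.
\item Some non-speedable $y$ that is not Martin-Löf random does so.
\end{enumerate}
\end{kor}
\begin{proof}
It remains to derive (3) from (1). Apply Theorem~\ref{thm:main} with $x=0$, $z=\Omega$, $A=\emptyset'$, and $h(n)=\max\{0,\lfloor g(n)/\lceil\log n\rceil\rfloor-2\}$ for $n\ge2$, and use that $K(x\ut n)\le2\log n+O(1)$.
\end{proof}

Merkle~\cite{Mer} found a threshold of the same shape for the complexity of stochastic and of partial computably random sequences.

\section{Non-speedable computably randoms}

A binary sequence is \emph{computably random} if every computable martingale is bounded on its initial segments. It suffices to consider martingales with positive rational values that are computed exactly~\cite[Section~7.1]{DH}. Computable randomness implies Schnorr randomness. Our third main result is the following.

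\begin{theorem}\label{thm:cr}
There is a non-speedable number that is computably random but not Martin-Löf random.
\end{theorem}

We obtain $y$ by distorting a Martin-Löf random number $\alpha$. To determine the next base-$4$ digit of $y$, we split the current interval around $\alpha$ into four parts. The two outer parts are exact quarters, and the two inner parts are unequal, in the style of Kahane's singular measures~\cite{Kah}. The unequal parts destroy Martin-Löf randomness. The exact quarters keep neighbouring intervals comparable in length, which preserves non-speedability. We are still free to choose which inner part is the larger one, and we choose against the computable martingales. They are run with a dominant time bound, an idea that we take from Nies, Stephan, and Terwijn~\cite{NST}.

\begin{proof}
Let $\alpha\in(0,1)$ be Martin-Löf random with a left-approximation $(\alpha_t)_t$. Strings are now taken over $\{0,1,2,3\}$, and $\lambda$ is the empty string. Let $I_\sigma:=[0.\sigma,\,0.\sigma+4^{-|\sigma|}]$, read in base $4$. Let $(\beta_e)_e$ be an effective list of the partial computable functions that map strings to quadruples of positive rationals with sum~$4$.

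We recursively define rational intervals $J_\sigma=[u_\sigma,v_\sigma)$ and rationals $N_e(\sigma)$ for certain strings $\sigma$, starting with $J_\lambda:=[0,1)$ and $N_e(\lambda):=2^{-e}$. Call $\sigma$ \emph{reached} if $J_\sigma$ is defined and $u_\sigma<\alpha$. For such a $\sigma$, let $t(\sigma)$ be the least $t$ with $\alpha_t>u_\sigma$, and proceed as follows.
\begin{enumerate}
\item For $i<4$, let $N_e(\sigma i):=N_e(\sigma)\cdot\beta_e(\sigma)(i)$ if $e\le|\sigma|$ and $\beta_e(\sigma)$ halts within $t(\sigma)$ steps, and $N_e(\sigma i):=N_e(\sigma)$ otherwise. Write $N:=\sum_eN_e$. Its values are rational and can be computed exactly, since $N_e(\tau)=2^{-e}$ for $e\ge|\tau|$.
\item Split $J_\sigma$ from left to right into $J_{\sigma0},\dots,J_{\sigma3}$, with relative lengths
\[\bigl(\tfrac14,\tfrac38,\tfrac18,\tfrac14\bigr)\text{ if }N(\sigma1)\le N(\sigma2),\qquad\text{and}\qquad\bigl(\tfrac14,\tfrac18,\tfrac38,\tfrac14\bigr)\text{ otherwise.}\]
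\end{enumerate}
The set of reached strings is c.e., and $\sigma\mapsto J_\sigma$ and $N$ are partial computable. Since $\alpha$ is irrational, for each $n$ there is a unique $\sigma_n$ of length $n$ with $\alpha$ in the interior of~$J_{\sigma_n}$. By induction, a string of length $n$ is reached if and only if it is lexicographically at most $\sigma_n$. Each $\sigma_{n+1}$ extends $\sigma_n$, and
\[y:=\lim_n0.\sigma_n=\sup\{0.\sigma\colon\sigma\text{ is reached}\}\]
is left-computable.

\begin{fact}\label{fact:ville}
Let $L$ be a positive real-valued function on the strings $\sigma$ for which $J_\sigma$ is defined, uniformly computable on this c.e.\ set. Suppose that $\sum_{i<4}|J_{\sigma i}|L(\sigma i)\le|J_\sigma|L(\sigma)$ for all reached $\sigma$. Then $(L(\sigma_n))_n$ is bounded.
\end{fact}
\begin{proof}
By the maximal inequality for supermartingales, the union of the interiors of all $J_\sigma$ with $L(\sigma)>2^kL(\lambda)$ has measure at most $2^{-k}$. These unions form a Martin-Löf test, which does not cover $\alpha$.
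\end{proof}

\begin{prop}
The number $y$ is computably random.
\end{prop}
\begin{proof}
For reached $\sigma$, the four values $N(\sigma i)$ have mean $N(\sigma)$, and the larger inner interval goes to the smaller value. So Fact~\ref{fact:ville} shows that $(N(\sigma_n))_n$ is bounded.

Let $M$ be a computable martingale with positive rational values. Reading each digit as two bits, choose $e$ with $\beta_e(\sigma)(i)=M(\sigma i)/M(\sigma)$ for all $\sigma$ and $i$. We have $\alpha-\alpha_{t(\sigma_n)}<|J_{\sigma_n}|\le2^{-n}$, so $t(\sigma_n)$ is at least the modulus of $(\alpha_t)_t$ at $n$. As $\alpha$ is non-speedable~\cite{MT}, this modulus is dominant by Lemma~\ref{lem:modulus}. The largest running time of $\beta_e$ on strings of length $n$ is a computable function of $n$. Hence $\beta_e(\sigma_n)$ halts within $t(\sigma_n)$ steps for almost all $n$, and $M(\sigma_n)/N_e(\sigma_n)$ is eventually constant.

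Thus $(M(\sigma_n))_n$ is bounded, and at odd binary lengths $M$ is at most twice this bound. So the binary sequence spelled out by the $\sigma_n$ is computably random. In particular, $y$ is irrational and this sequence is its binary expansion.
\end{proof}

\begin{prop}
The number $y$ is not Martin-Löf random.
\end{prop}
\begin{proof}
Let $D(\sigma):=4^{|\sigma|}|J_\sigma|$ and
\[\theta:=\tfrac12\Bigl(\sqrt{1/4}+\sqrt{3/8}+\sqrt{1/8}+\sqrt{1/4}\Bigr)<1.\]
The function $L(\sigma):=\theta^{-|\sigma|}D(\sigma)^{-1/2}$ satisfies the hypothesis of Fact~\ref{fact:ville} with equality. Hence $D(\sigma_n)$ tends to infinity. For reached $\sigma$, the four values $D(\sigma i)$ have mean $D(\sigma)$. So the union of the interiors of all $I_\sigma$ with $D(\sigma)>2^k$ has measure at most $2^{-k}$. These unions form a Martin-Löf test that covers $y$.
\end{proof}

\begin{prop}
The number $y$ is non-speedable.
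\end{prop}
\begin{proof}
Two lexicographically consecutive reached strings of equal length have the form $\rho\,i\,3^l$ and $\rho\,(i+1)\,0^l$. Outer parts are exact quarters, so the lengths of their $J$-intervals differ by a factor of at most $3$.

Suppose that $(q_n)_n$ is a left-approximation of $y$, without loss of generality with $q_0>0$, and that $c$ is a positive integer with $y-q_n\le c(q_{n+1}-q_n)$ for infinitely many~$n$. For each $n$, compute a string $\tau_n$ with
\[I_{\tau_n}\subseteq[q_n,q_{n+1}]\qquad\text{and}\qquad|I_{\tau_n}|>(q_{n+1}-q_n)/8.\]
All $\tau_n$ are reached and none is a prefix of another. Hence the intervals $J_{\tau_n}$ are uniformly computable and pairwise disjoint.

If $y-q_n\le c(q_{n+1}-q_n)$, then $y-0.\tau_n<8c\,|I_{\tau_n}|$. So $\sigma_{|\tau_n|}$ comes fewer than $8c$ places after $\tau_n$ in the lexicographic order, and all strings in between are reached. Therefore
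\[0<\alpha-u_{\tau_n}<\sum_{i<8c}3^i|J_{\tau_n}|<3^{8c}|J_{\tau_n}|.\]
The intervals $(u_{\tau_n},\,u_{\tau_n}+3^{8c}|J_{\tau_n}|)$ have total length at most $3^{8c}$, and infinitely many of them contain $\alpha$. They form a Solovay test covering $\alpha$, a contradiction.
\end{proof}

This finishes the proof of Theorem~\ref{thm:cr}.
\end{proof}

The number just constructed is Schnorr random. It is therefore neither computable nor weakly $1$-generic, and so it is not nearly computable. This answers the question of Hölzl, Janicki, Merkle, and Stephan positively and that of Hölzl and Janicki negatively.

\begin{kor}
There is a left-computable Schnorr random number that is not Martin-Löf random, not nearly computable, and not speedable.\qed
\end{kor}

The function $D$ above is a partial computable martingale that succeeds on $y$. Our method thus stops short of the next stronger randomness notion, and we leave the following question unanswered.

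\begin{opqn}
Is there a non-speedable number that is partial computably random but not Martin-Löf random?
\end{opqn}

\end{document}
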